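# Rotational bound states of magnetic polarons: Exact results at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hole in an Ising antiferromagnet is dressed by displaced spins. String theories of this magnetic polaron predict three rotational excitations with an energy of order $J_z$, but they do not decide whether such states are stable. Here we treat the $t-J_z$ model on the infinite square lattice without approximation. We prove that the number of bound states diverges in each of the four rotational channels as $t/J_z\to\infty$. Arbitrarily many of them lie within $0.347J_z$ of the ground state, whereas the continuum begins at $(2-o(1))J_z$. Our trial states are spin waves running along the edge of the polarized region around the hole. Their energy is controlled by sum rules in the exact ground state.

## I. Introduction

A hole moving through an antiferromagnet reorders the spins that it passes. The resulting magnetic polaron is the simplest charge carrier of a doped Mott insulator, and its internal excitations test any picture of its structure. We study them in the $t-J_z$ model, with hopping $t$ and Ising coupling $J\equiv J_z$, for $t\gg J$.

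### A. Strings and droplets

If closed paths are neglected, the hole moves on a Bethe lattice and is confined by a string [1,2]. Loops restore its mobility [3]. On this basis Grusdt *et al.* [4] described the polaron as a spinon–holon pair. They predicted rotational states with $C_4$ quantum numbers $m_4=1,2,3$ and a gap proportional to $J$. Corresponding resonances of the $t-J$ model were later found numerically on four-leg cylinders [5] and in a truncated basis with magnon dressing [6].

Two obstacles separate these results from a statement about the full model. First, an excited polaron can decay by leaving behind a flipped spin, which costs $2J$. Linear string theory places the rotational level right at this threshold as $t/J\to\infty$. (Its band-edge wave functions grow with the string length as $\ell+2$ for $m_4=0$ and as $\ell$ otherwise, so the levels differ by twice the string tension $J$. This estimate is not used below.) Second, loops dominate at large $t/J$. There Nagaoka's mechanism [7] produces a ferromagnetic droplet polarized in the plane [8,9], and the Bethe lattice description fails.

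### B. Rotational excitations

We include all loops and obtain the following result. Let

$$
\omega_*=\frac{\sqrt{16\pi-15}}{8(\pi-1)}=0.3466\ldots
$$

**Theorem.** *Fix $\varepsilon>0$ and an integer $N$. Consider one hole on the infinite square lattice, with zero momentum and $S^z=1/2$. For all sufficiently large $t/J$:*

1. *The lowest energy $E$ is an eigenvalue, and the essential spectrum begins between $E+(2-\varepsilon)J$ and $E+2J$.*
2. *Each channel $m_4=0,1,2,3$ contains at least $N$ eigenvalues, counted with multiplicity, in $[E,\,E+(\omega_*+\varepsilon)J]$.*

Rotational excitations therefore exist as stable particles, in unbounded number, and their gap is asymptotically at most about a sixth of the string value. To our knowledge, no excited bound state had been established for the untruncated model at strong coupling.

The closest rigorous result is that of Mitrouskas and Seiringer [10], who proved that the Fröhlich polaron has many bound states at strong coupling. Their argument uses a precise lower bound on the ground-state energy. We know that energy only up to $o(\sqrt{tJ})$, an error which can far exceed $J$. We therefore bound energy differences directly, using pairs of conjugate operators in the manner of Wagner and Stringari [11]. The droplet picture itself is due to Refs. [8,9], and we prove the form of it that we need.

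### C. Outline

Section II introduces the model, the continuum threshold and the droplet. In Sec. III we construct translation-invariant spin-wave operators and evaluate their sum rules. Section IV proves the theorem, and Sec. V discusses its scope. The appendices derive the properties of the droplet.

## II. Microscopic description

### A. The $t-J_z$ model

A configuration consists of the hole position $x$ and spins $\sigma^3_y=\pm1$ on the other sites. The spins agree with the Néel pattern $(-1)^{y_1+y_2}$ except at finitely many *flipped* sites. All Pauli matrices $\sigma^\alpha_y$ vanish on the hole, and $\hat z$ denotes spin axis 3. We write $\Psi(x)$ for the part of a state with the hole at $x$, and $U_{yy'}$ for the exchange of the contents of two sites.

For one hole, the fermionic signs and the sign of $t$ can be gauged away [7]. Up to a constant, $H=K+V$ with

$$
\langle\Psi,K\Psi\rangle=t\sum_{\langle xx'\rangle}\|U_{xx'}\Psi(x)-\Psi(x')\|^2,\qquad V=\frac J2\,\mathcal N .
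$$

Here $\mathcal N$ counts the *frustrated* bonds, which join parallel spins. In commutators $V$ may be replaced by $\frac J4\sum_{\langle yy'\rangle}\sigma^3_y\sigma^3_{y'}$.

$H$ conserves the spin $s\in\mathbb Z+\frac12$, measured from the Néel state. It commutes with sublattice-preserving translations and with rotations by $\pi/2$ about a site, whose eigenvalues are $i^{m_4}$. The zero-momentum space $\mathscr H_s$ consists of translation-invariant functions, normalized over one configuration per orbit. Let $E_s$ be the bottom of its spectrum. Spin reversal combined with a unit translation gives $E_s=E_{-s}$.

The same $E_s$ is obtained from square-summable states. In one direction, multiply $\psi\in\mathscr H_s$ by a slowly varying function of $x$. In the other, replace $\Psi$ by the square root of the sum of $|\Psi|^2$ over translations, which cannot raise the energy.

Hopping connects all configurations of given $s$ [7]. A ground state in $\mathscr H_s$, if it exists, is therefore unique, positive and rotation invariant.

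### B. Magnon emission threshold

The following is a version of the HVZ theorem [12].

**Lemma 1.** *The essential spectrum in $\mathscr H_s$ is bounded below by*

$$
\inf_{s'}\big[E_{s'}+2J\max(1,|s-s'|)\big].\tag{1}
$$

*For $s=\frac12$ it begins no higher than $E_{1/2}+2J$.*

*Proof.* Every bond leaving the set of flipped sites is frustrated unless it ends on the hole. By the isoperimetric inequality there are at most $C(1+\mathcal N^2)$ flipped sites. Their mean number is thus bounded along a Weyl sequence $\psi_n\rightharpoonup0$.

Take $M$ disjoint square annuli of width 5 around the hole. One of them contains a flipped site with probability at most $C/M$. Only finitely many orbits have no flipped site beyond all the annuli, and their weight tends to zero. Restrict $\psi_n$ to configurations in which the chosen annulus has no flipped site, but its exterior does. Since $K$ is bounded and $V\ge0$ is diagonal, this raises the energy by at most $CtM^{-1/2}+o(1)$.

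Hops between such configurations leave the outer flipped set fixed. Suppose it has $n_A$ and $n_B$ sites on the two sublattices. Then it carries spin $\pm(n_A-n_B)$ and has at least $4\max(1,|n_A-n_B|)$ boundary bonds, all frustrated. The inner part is a one-hole state with the remaining spin $s'$. Letting $n\to\infty$ and then $M\to\infty$ gives (1).

For the upper bound, take a finitely supported trial state of spin $-\frac12$ and raise one spin arbitrarily far away. ∎

### C. Collective spins and the droplet

From now on we set

$$
J=1,\qquad t=\tau R^4,\qquad \tau=\frac{\pi}{2j_0^2},
$$

where $j_0$ is the first zero of the Bessel function $J_0$. Limits refer to $R\to\infty$, constants do not depend on $R$, and $O(\cdot)$ for operators refers to the norm. Let $\phi$ be the normalized Dirichlet ground state of the unit disc $\mathbb D$, extended by zero. Then

$$
\tau\int|\nabla\phi|^2=\frac\pi2,\qquad \tau\,\phi'(1)^2=\frac12 .\tag{2}
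$$

*Averages.—* An *average* is an operator $R^{-2}\sum_y h(y/R)\,O_y$. Here $h$ is Lipschitz with compact support, and $O_y$ is $\sigma^\alpha_y$ or $\sigma^\alpha_y\sigma^\beta_{y+e}$ for a lattice unit vector $e$. It is *transverse* if $O_y$ contains $\sigma^1$ or $\sigma^2$. The collective spins $\mathbf m(h)=R^{-2}\sum_yh(y/R)\boldsymbol\sigma_y$ obey

$$
[m^\alpha(h),m^\beta(h')]=2iR^{-2}\epsilon_{\alpha\beta\gamma}\,m^\gamma(hh').\tag{3}
$$

Similarly, the commutator of $m^\alpha(h)$ with a bond average is $R^{-2}$ times a sum of bond averages, and $[m^\alpha(h),V]$ is a sum of bond averages. Reordering a product of averages costs $O(R^{-2})$.

*Values.—* A *local polynomial* is a translation-invariant polynomial, of bounded degree and with bounded coefficients, in two kinds of variables. These are averages supported within distance $O(R)$ of the hole, and spins $\boldsymbol\sigma_{x+r}$ at fixed offsets $r\neq0$. Each offset occurs at most once per monomial. We also allow Riemann sums of such polynomials over a bounded set of centers.

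Given a unit vector $\mathbf n\perp\hat z$, the *value* of a local polynomial is obtained by substituting $x/R\to\xi$, $\boldsymbol\sigma_{x+r}\to\mathbf n$, and

$$
m^\alpha(h)\to n^\alpha\!\int_{\mathbb D}h,\qquad
R^{-2}\sum_yh\,\sigma^\alpha_y\sigma^\beta_{y+e}\to n^\alpha n^\beta\!\int_{\mathbb D}h-\delta_{\alpha3}\delta_{\beta3}\!\int_{\mathbb R^2\setminus\mathbb D}h .
$$

This describes an in-plane ferromagnet on $\mathbb D$ surrounded by Néel order.

**Proposition 2.** *We have $\inf_sE_s\ge(\pi-o(1))R^2$ and $E_{1/2}\le(\pi+o(1))R^2$. Let $\psi$ be normalized zero-momentum states with $\langle H\rangle\le(\pi+o(1))R^2$. Then:*

*(a) The mean number of frustrated bonds farther than $3R$ from the hole is $o(R^2)$.*

*(b) If the value $O(\xi)$ of a local polynomial $O$ is independent of $\mathbf n$, then $\langle O\rangle\to\int\phi(\xi)^2O(\xi)\,d\xi$.*

The proof is in Appendix B. We also need that transverse averages are small in ordered regions.

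**Lemma 3.** *Let $S$ be a set of diameter $O(R)$. Let $R^2\nu$ be one plus the number of frustrated bonds touching $S$. A transverse average $a$ supported in $S$ satisfies $\|a\Xi\|\le C\|\nu^{1/2}\Xi\|$ for all $\Xi$. A product $O$ of averages in $S$ with at least $2k$ transverse factors satisfies $\|\nu^{-k/2}O\nu^{-k/2}\|\le C$.*

*Proof.* Each term of $a$ flips one spin or two adjacent spins. The flipped sites touch a frustrated bond either before or after the flip. Split the matrix elements of $a$ accordingly.

In the first part, column sums are $O(\nu)$ and row sums are $O(1)$. In the second part the roles are exchanged. Each flip changes $\nu$ by a bounded factor, so the Schur test gives the first bound. It also allows powers of $\nu$ to be moved through any average, which gives the second. ∎

## III. Spin waves bound to the polaron

### A. Trial operators

At zero momentum the droplet has no fixed position. We locate it through its own transverse magnetization, which a hop of the hole barely changes.

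Fix a smooth radial $w\ge0$ that decreases strictly for $|\xi|<2$, vanishes beyond, and has $\int_{\mathbb D}w=1$. Write $h_c=h(\cdot-c)$. The function $\gamma(c)=\int_{\mathbb D}w_c$ has its unique maximum $\gamma(0)=1$. Hence $\varrho_p=\gamma^{2p}/Z$, with $Z=\int\gamma^{2p}$, is an approximate identity as $p\to\infty$.

Let $\mathbf g_c$ be the part of $\mathbf m(w_c)$ perpendicular to $\hat z$. For $p\ge11$ and real $f\in C_c^\infty(\mathbb D)$ with $\int f=0$, define

$$
P^A_c=\frac{|\mathbf g_c|^{2p}}Z\,m^3(f_c),\qquad
P^B_c=\frac{|\mathbf g_c|^{2p}}Z\,[\mathbf g_c\times\mathbf m(f_c)]^3,\qquad
P^X_c=\frac{|\mathbf g_c|^{2p}}Z\,g^1_c .
$$

All products are fully symmetrized. In operators, $\int dc$ means $R^{-2}\sum_{c\in\mathbb Z^2/R}$.

For each of the three polynomials let $\mathbf F(\xi)=\delta\big(\int P_c\,dc\big)/\delta\mathbf m(\xi)$ be the formal derivative, which is again a polynomial in collective spins. We set

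$$
\hat P=R\int dc\;\zeta\!\left(\frac{|c-x/R|}{L}\right)P_c+R^{-2}\sum_{r\ne0}\sum_{i=1,2}\chi_i(r)\,\partial_i\mathbf F(x/R)\cdot\boldsymbol\sigma_{x+r}.\tag{4}
$$

Here $L=R^{10}$, and $0\le\zeta\le1$ is a smooth cutoff equal to 1 on $[0,\frac12]$ and to 0 beyond 1.

The second term of (4) describes backflow around the hole [13]. The real function $\chi_1$ has finite support, is odd in $r_1$ and even in $r_2$, and $\chi_2(r_1,r_2)=\chi_1(r_2,r_1)$.

We call the three operators $\hat A$, $\hat B$ and $\hat X$, taking $\chi=0$ for $\hat X$. They are bounded, Hermitian and translation invariant. They change $\mathcal N$ by bounded amounts and so preserve the domain of $H$. The operators $\hat A$ and $i\hat B$ are real matrices, conserve $s$, and depend linearly and rotation covariantly on $f$. We write $\hat X=\hat X_++\hat X_-$, where $\hat X_\pm$ changes $s$ by $\pm1$.

Both $m^3(f_c)$ and $\mathbf g_c\times\mathbf m(f_c)$ have value zero, so only their derivatives contribute to the value of $\mathbf F$. With $\bar f(c)=\int_{\mathbb D}f_c$, the values are

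$$
\begin{aligned}
\mathbf F^A&\to f_A\,\hat z, & f_A&=\varrho_p*f,\\
\mathbf F^B&\to f_B\,\hat z\times\mathbf n, & f_B&=(\varrho_p\gamma)*f-(\varrho_p\bar f)*w .
\end{aligned}\tag{5}
$$

Since $\bar f(0)=0$, both $f_A$ and $f_B$ tend to $f$ in $C^1$ as $p\to\infty$, with uniformly bounded supports.

### B. Backflow

For a hop in direction $e\in\{e_1,e_2\}$, define

$$
b_{e,i}(r)=\chi_i(r-e)-\chi_i(r)\quad(r\ne e),\qquad b_{e,i}(e)=\chi_i(-e)-\chi_i(e)-\delta_{e,e_i}.
$$

By reflection symmetry, $\sum_{e,r}b_{e,i}(r)b_{e,i'}(r)=\mu\,\delta_{ii'}$, where

$$
\mu=\sum_{\langle rr'\rangle\subset\mathbb Z^2\setminus\{0\}}[\chi_1(r)-\chi_1(r')]^2+(1+D)^2,\qquad D=2\chi_1(e_1).
$$

The effective resistance of the square lattice between $e_1$ and $-e_1$ is $2-4/\pi$ [14]. With $\chi_1(0)=0$, the bonds at the origin would contribute $D^2/2$. At fixed $D$, the infimum of the sum above is therefore $D^2/(2-4/\pi)-D^2/2=D^2/(\pi-2)$. Minimizing over $D$ gives

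$$
\inf_\chi\mu=\frac1{\pi-1}.\tag{6}
$$

This is the correlation factor known from vacancy-mediated diffusion [15].

### C. Sum rules

**Lemma 4.** *Let $\psi\in\mathscr H_s$ be normalized eigenstates with eigenvalue $E\le(\pi+o(1))R^2$, where $s$ may depend on $R$. Put $\mathcal E(\Xi)=\langle\Xi,(H-E)\Xi\rangle$. Then*

$$
\begin{aligned}
\mathcal E(\hat A\psi)&\to\mu\tau\int\phi^2|\nabla f_A|^2,\\
\mathcal E(\hat B\psi)&\to\mu\tau\int\phi^2|\nabla f_B|^2+2\int f_B^2,\\
\operatorname{Re}\langle\hat A\psi,i\hat B\psi\rangle&\to\int_{\mathbb D}f_Af_B .
\end{aligned}\tag{7}
$$

*There are also constants $C_1,c_1>0$, depending only on $w$ and $p$, such that for large $R$*

$$
|\mathcal E(\hat X\psi)|\le C_1,\qquad|\langle[\hat X_+,\hat X_-]\rangle|\le C_1,\qquad\|\hat X\psi\|^2\ge c_1R^2 .\tag{8}
$$

*Proof.* We use the identity $\mathcal E(\hat P\psi)=\frac12\langle[\hat P,[H,\hat P]]\rangle$.

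*Distant terms.—* Consider first $[\hat P,[V,\hat P]]$, $[\hat A,\hat B]$ and $[\hat X_+,\hat X_-]$. The backflow term and its commutator with $V$ are $O(R^{-2})$. They commute with all but an $O(R)$ part of the other operator, so backflow contributes $O(1/R)$.

By the Leibniz rule and (3), the remainder is exactly an integral, over centers $c,c'$ at bounded distance, of polynomials in averages with bounded coefficients. Every monomial retains at least 22 components of $\mathbf g_c$ or $\mathbf g_{c'}$.

Let $\nu_c$ be the quantity of Lemma 3 for a fixed large disc around $c$. The integrand is bounded, as a form, by $C\nu_c^{11}$. Moreover $\nu_c^{11}\le C(\nu_c-R^{-2})+CR^{-22}$, and $L^2R^{-22}\to0$. By Proposition 2(a), the centers with $|c-x/R|>\rho$ contribute $o(1)$ for a fixed large $\rho$.

What remains is a local polynomial. We take $\rho$ large enough to include all centers with $\gamma(c)\neq0$, so its value is that of the integral over all $c$.

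*Commutator.—* By (3) and (5), the value of $[\hat A,\hat B]$ is

$$
2i\int_{\mathbb D}f_Af_B\;[\hat z\times(\hat z\times\mathbf n)]\cdot\mathbf n=-2i\int_{\mathbb D}f_Af_B .
$$

Proposition 2(b) gives the third line of (7).

*Ising energy.—* Each monomial of $[\hat P,V]$ contains one factor $[m^\alpha(h),V]$. This factor vanishes for $\alpha=3$. Otherwise it is an average of $\sigma^3\sigma^\beta$ with $\beta\ne3$, and has value zero. Only terms in which the second commutator acts on this factor can therefore contribute. They add up to the double commutator for the linear operator $R\,\mathbf m(\mathbf F)$, with $\mathbf F$ replaced by its value.

For $\hat A$ the result is zero. For $\hat B$, take $\mathbf n$ along axis 1. On one bond, with $Y=a\sigma^2_y+a'\sigma^2_{y'}$,

$$
\tfrac12[Y,[\sigma^3_y\sigma^3_{y'},Y]]=4aa'\,\sigma^1_y\sigma^1_{y'}-2(a^2+a'^2)\,\sigma^3_y\sigma^3_{y'} .
$$

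The combination $\sigma^1\sigma^1-\sigma^3\sigma^3$ has value 1 both inside and outside $\mathbb D$. With the factor $\frac14$ in $V$ and two bonds per site, we obtain $2\int f_B^2$.

*Kinetic energy.—* Let $T_e$ be the unitary that moves the hole by $e$, so that $K=t\sum_e(2-T_e-T_e^\dagger)$. With $\Delta_e=T_e^\dagger\hat PT_e-\hat P$, direct multiplication gives

$$
\tfrac12\langle[\hat P,[K,\hat P]]\rangle=t\sum_e\operatorname{Re}\big\langle T_e^\dagger\psi,\big(\Delta_e^2+[\hat P,\Delta_e]\big)\psi\big\rangle .\tag{9}
$$

One part of $\Delta_e$ comes from the change of $\zeta$, which is $O(1/RL)$. Put $W=1+\mathcal N/R^2$. The form bounds above, and the bounded change of $\mathcal N$, show that this part has norm at most $CL^{-1}\|W\Xi\|$ on any $\Xi$. Likewise $\|\hat P\Xi\|\le CR\|W\Xi\|$. The eigenvalue equation gives $\|V\psi\|\le E+8t$, so $\|W\psi\|\le CR^2$. This part thus contributes $O(tR\,L^{-1}R^4)=O(1/R)$ to (9), and we drop it.

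The hop changes $\mathbf m(h)$ by $R^{-2}[h(x/R)-h((x+e)/R)]\,\boldsymbol\sigma_{x+e}$. It also relabels the offsets in the backflow term. Expanding the polynomial gives

$$
\Delta_e=R^{-2}\sum_r\mathbf k_{e,r}\cdot\boldsymbol\sigma_{x+r}+R^{-3}(\text{local polynomial}),\qquad
\mathbf k_{e,r}=\sum_ib_{e,i}(r)\,\partial_i\mathbf F(x/R).
$$

The commutator of $\hat P$ with a local polynomial is $O(1/R)$. Hence $\Delta_e=O(R^{-2})$ and $[\hat P,\Delta_e]=O(R^{-3})$. Also $\|(T_e^\dagger-1)\psi\|^2\le\langle K\rangle/t=O(R^{-2})$. Since $[\hat P,\Delta_e]$ is anti-Hermitian, (9) equals

$$
\tau R^4\sum_e\|\Delta_e\psi\|^2+O\Big(R^3\sum_e\|[\hat P,\Delta_e]\psi\|\Big)+o(1).\tag{10}
$$

This is bounded for all three operators.

For $\hat A$ and $\hat B$ the middle term tends to zero. Up to $O(1/R)$, the operator $R^3[\hat P,\Delta_e]$ is a finite sum of single spins multiplied by polynomials in averages. These polynomials are of two types.

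- The first type is $\mathbf F\times\mathbf k_{e,r}$. Its value vanishes because, by (5), both vectors have the same fixed direction.
- The second type is, by (3), the derivative of $\mathbf k_{e,r}$ along the variation $\delta\mathbf m=\mathbf F\times\mathbf m$. For $\hat B$ this variation is along $\hat z$, while $\mathbf F^B$ depends only on transverse components. For $\hat A$ it is transverse and perpendicular to $\mathbf n$. It then leaves $|\mathbf g_c|^2$ and $m^3(f_c)=0$ unchanged to first order, and hence also $\mathbf F^A$.

Both types have value zero. Proposition 2(b), applied to their squares, shows that they annihilate $\psi$ in the limit.

Finally, up to $O(1/R)$,

$$
R^4\Delta_e^2=\sum_r|\mathbf k_{e,r}|^2+\sum_{r\ne r'}(\mathbf k_{e,r}\cdot\boldsymbol\sigma_{x+r})(\mathbf k_{e,r'}\cdot\boldsymbol\sigma_{x+r'}).
$$

The second sum has value zero, since the value of $\mathbf k_{e,r}$ is perpendicular to $\mathbf n$. The first, summed over $e$, has value $\mu|\nabla f_{A,B}(\xi)|^2$. This completes (7).

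*The operator $\hat X$.—* The estimates above give the first two bounds in (8). For the third, take the overlap of $\hat X_+\psi/R$ with the bounded vector $(m^1+im^2)(w_{x/R})\psi$. Distant terms are negligible as before, and the overlap tends to $\frac12\int\phi^2\gamma\,\int\varrho_p\gamma>0$. Since $\|\hat X\psi\|\ge\|\hat X_+\psi\|$, the bound follows. ∎

## IV. Bound states

### A. Position of the threshold

To use Lemma 1 we must show that the polaron gains little energy by changing its spin. Fix $0<\kappa<1$ and a small $b>0$. Define the concave function

$$
G(s)=\frac\kappa2\Big[s+bR^2\big(1-e^{-s/bR^2}\big)\Big],\qquad\frac\kappa2\le G'(s)\le\kappa\quad(s\ge0).
$$

Let $s_*>0$ minimize $E_s+G(|s|)$. A minimizer exists because $E_s\ge0$. Then

$$
E_{s'}\ge E_{s_*}-\kappa|s'-s_*|\qquad\text{for all }s'.
$$

By Lemma 1, the essential spectrum in $\mathscr H_{s_*}$ lies above $E_{s_*}+2-\kappa$, so this sector has a ground state $\psi$. Comparison with $s=\frac12$ and Proposition 2 give $E_{s_*}\le(\pi+o(1))R^2$ and $s_*=o(R^2)$. In particular, Lemma 4 applies.

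Suppose $s_*\ge\frac32$, and set $N_\pm=\|\hat X_\pm\psi\|^2$. Minimality gives

$$
\begin{aligned}
\mathcal E(\hat X\psi)&\ge\sum_\pm[G(s_*)-G(s_*\pm1)]N_\pm\\
&\ge\tfrac12\big[2G(s_*)-G(s_*+1)-G(s_*-1)\big]\,\|\hat X\psi\|^2-\kappa|N_+-N_-| .
\end{aligned}
$$

For large $R$ the bracket in the last line is at least $\kappa/(4bR^2)$. Also $N_--N_+=\langle[\hat X_+,\hat X_-]\rangle$. Thus (8) implies

$$
C_1\ge\frac{\kappa c_1}{8b}-\kappa C_1 ,
$$

which is false if $b$ was chosen small enough. Hence $s_*=\frac12$ for large $R$. Since $\kappa$ is arbitrary, this and Lemma 1 prove part 1 of the theorem.

### B. Edge modes

Let $\psi$ now be the ground state in $\mathscr H_{1/2}$. The hole supplies the spin stiffness, and its density vanishes at the edge of the droplet. At distance $d$ from the edge, (2) gives $\tau\phi^2=\frac12d^2(1+O(d))$. For every $d_0>0$,

$$
\inf_{v\in C_c^\infty(0,d_0)}\frac{\int d^2\,v'^2}{\int v^2}=\frac14 .
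$$

This is Hardy's constant. Indeed, for $v=d^{-1/2}\tilde v(\log d)$ the quotient equals $\frac14+\int\tilde v'^2/\int\tilde v^2$.

Fix $\lambda>\lambda_*=1/[8(\pi-1)]$. Let $\mathscr V$ be the real span of

$$
v(1-|\xi|)\cos k\vartheta,\qquad v(1-|\xi|)\sin k\vartheta,\qquad1\le k\le4N,
$$

where $\vartheta$ is the polar angle. These functions have zero mean. Their angular derivatives add only $O(N^2d_0^2)$ to the Rayleigh quotient. By (6), we can choose $\chi$, $d_0$ and $v$ so that

$$
\mu\tau\int\phi^2|\nabla f|^2<\lambda\int f^2\qquad\text{for all nonzero }f\in\mathscr V .
$$

The quantities in (7) are quadratic forms on a finite-dimensional space, so they converge uniformly. Fix $\varepsilon'>0$, and take first $p$ and then $R$ large. For all $f\in\mathscr V$ with $\int f^2=1$,

$$
\mathcal E(\hat A\psi)\le\lambda,\qquad\mathcal E(\hat B\psi)\le\lambda+2,\qquad\operatorname{Re}\langle\hat A\psi,i\hat B\psi\rangle\ge1-\varepsilon' .
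$$

Our trial state is

$$
\Xi_f=\frac{\hat A\psi}{\sqrt\lambda}+\frac{i\hat B\psi}{\sqrt{\lambda+2}} .
$$

On $\mathscr H_{1/2}$ the form $\mathcal E$ is nonnegative, so the triangle inequality gives $\mathcal E(\Xi_f)\le4$. The inequality $\|a+a'\|^2\ge4\operatorname{Re}\langle a,a'\rangle$ gives $\|\Xi_f\|^2\ge4(1-\varepsilon')/\sqrt{\lambda(\lambda+2)}$. Therefore

$$
\frac{\mathcal E(\Xi_f)}{\|\Xi_f\|^2}\le\frac{\sqrt{\lambda(\lambda+2)}}{1-\varepsilon'} .\tag{11}
$$

The map $f\mapsto\Xi_f$ is linear and injective, and it commutes with rotations. Both $\Xi_f$ and $H$ are real, so (11) extends to complex combinations.

The functions $v\,e^{ik\vartheta}$ with $1\le|k|\le4N$ supply $2N$ independent states for each value of $k$ modulo 4. Finally, $\sqrt{\lambda_*(\lambda_*+2)}=\omega_*$. Take $\lambda$ close to $\lambda_*$ and $\varepsilon'$ small. Then the bound (11) is less than $\omega_*+\varepsilon$, and by part 1 it lies below the essential spectrum. The min–max principle in each channel proves part 2. ∎

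## V. Summary and outlook

We have shown that the magnetic polaron of the $t-J_z$ model has arbitrarily many stable rotational excitations at sufficiently strong coupling. The existence of such states, predicted in Ref. [4], thus survives the breakdown of the string approximation. Their number and energy differ from the string prediction, and our trial states describe edge spin waves rather than a rotating string.

Two consequences for spectroscopy follow. Removing a spin from the Néel state at zero momentum produces a rotation-invariant vector, so the states with $m_4\neq0$ have exactly zero photoemission weight there. In the channel $m_4=0$, the first excitation lies asymptotically far below the vibrational scale $t^{1/3}J^{2/3}$.

The theorem is asymptotic. We have no explicit value of $t/J$ beyond which it applies, and it makes no claim at $t/J\approx3$ or at nonzero momentum. The number $\omega_*J$ is an upper bound on the limiting gap. Shape oscillations of the droplet may lie lower, and whether the rotational gap is $o(J)$ remains open.

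## Appendix A: Exchange of spins by the hole

We need a quantitative form of Nagaoka's mechanism. The proof uses the path-comparison method for Markov chains [16].

**Lemma 5.** *Let $Q$ be a lattice square or disc of width $\ell$, and put $d_{xx'}=\|U_{xx'}\Xi(x)-\Xi(x')\|$. Let $y'$ be uniformly random in $Q$. Let $y$ be either independent and uniform in $Q$, or equal to $x+r$ for a fixed $r\neq0$. Then*

$$
\sum_{x\in Q}\mathbb E\,\|(1-U_{yy'})\Xi(x)\|^2\le C\ell^2\sum_{\langle xx'\rangle\subset Q^+}d_{xx'}^2+\frac C\ell\sum_{x\in Q}\|\Xi(x)\|^2,\tag{A1}
$$

*where $Q^+$ is a neighborhood of $Q$ of bounded width.*

*Proof.* Put $S(x;y,y')=\|(1-U_{yy'})\Xi(x)\|$. For distinct sites we have three facts.

(i) A hop $x\to x'$ that avoids $y$ and $y'$ changes $S$ by at most $2d_{xx'}$, because it commutes with $U_{yy'}$.

(ii) $S(x;y,y'')\le S(x;y,y')+2S(x;y',y'')$, because $U_{yy''}=U_{y'y''}U_{yy'}U_{y'y''}$.

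(iii) If $x,y,y'$ lie on one plaquette, then $S\le2\sum d$, summed over its four bonds. One circuit of the hole acts as a 3-cycle $\Pi$ on the spins, with $\|(1-\Pi)\Xi(x)\|\le\sum d$. For three spins $\frac12$, the fixed vectors of $\Pi$ are fully symmetric, and its other eigenvalues are $e^{\pm2\pi i/3}$.

Let $y_0,\dots,y_n$ be consecutive sites of a row. Move the hole along the adjacent row, alternating (ii) and (iii) with (i). This bounds $S(y_n+e_2;y_0,y_n)$ by $C\sum d$ over the strip. Columns are treated in the same way.

For general $y,y'$, join them by an L-shaped path with corner $y''$. One of the two such paths stays in $Q$, enlarged by $|r|$ if necessary. Use (ii) to split $S(x;y,y')$ into a row term and a column term. In each, use (i) to bring the hole next to $y''$ along an L-shaped path, with bounded detours around the two marked sites. Unless $x\in\{y,y',y''\}$, which has probability $O(1/\ell)$, we obtain

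$$
S(x;y,y')\le C\sum_\Gamma d .
$$

Here $\Gamma$ consists of $O(\ell)$ bonds, all within bounded distance of a row or column through $x$, $y$ or $y'$. For a given bond, the probability of belonging to $\Gamma$, summed over $x$, is $O(\ell)$. The Cauchy–Schwarz inequality gives (A1). ∎

We use the lemma through the following *swap estimate*. Conjugation by the $U_{y_iy_i'}$ moves Pauli matrices from distinct sites $y_i$ to distinct sites $y_i'$. It changes their expectation value in $\Xi$ by at most $2\|\Xi\|\sum_i\|(1-U_{y_iy_i'})\Xi\|$. If the $y_i'$ are independent and uniform in $Q$, each spin is thereby replaced by the mean spin of $Q$. Coinciding sites contribute $O(\ell^{-2})$.

## Appendix B: Formation of the droplet

Here we prove Proposition 2. By Sec. II A we may work with square-summable states $\Psi$.

*Upper bound.—* Keep the Néel pattern outside $R\mathbb D$. Inside, give the hole the amplitude $R^{-1}\phi(x/R)$, and take the uniform superposition of all spin configurations with $s=\frac12$. Hopping preserves this superposition, so $\langle K\rangle=(\frac\pi2+o(1))R^2$ by (2). Asymptotically half of the $2\pi R^2$ interior bonds are frustrated, so $\langle V\rangle=(\frac\pi2+o(1))R^2$.

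*Localization.—* Tile the lattice by squares $Q$ of side $\ell=\lfloor R^{3/4}\rfloor$, and put $\delta=1/\log R$. Let $q_Q$ be the fraction of frustrated bonds within $Q$. Let $\theta(q)$ rise linearly from 0 at $q=\frac12-2\delta$ to $\pi/2$ at $q=\frac12-\delta$, and be constant elsewhere. For a finite union $\Omega$ of squares, set

$$
\Theta_\Omega=\prod_{Q\subset\Omega}\sin\theta(q_Q)\prod_{Q\not\subset\Omega}\cos\theta(q_Q).
$$

Then $\sum_\Omega\Theta_\Omega^2=1$. For configurations $\eta,\eta'$ that differ at boundedly many sites,

$$
\sum_\Omega\Theta_\Omega(\eta)\Theta_\Omega(\eta')=\prod_Q\cos(\theta_Q-\theta'_Q)=1-O(\delta^{-2}\ell^{-4}).
$$

Replace $\Psi$ by the mixture of the states $\Theta_\Omega\Psi$ (IMS localization [12]). This changes the energy by $O(t\delta^{-2}\ell^{-4})=o(R^2)$ and local polynomials by $o(1)$. Diagonal observables do not change.

Let $\Phi$ be a normalized component with energy at most $2\pi R^2$. We measure $\Omega$ in the rescaled plane. Then $\langle V\rangle\ge(\frac12-o(1))|\Omega|R^2$.

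*The hole stays in $\Omega$.—* Let $Q\not\subset\Omega$, and let $\pi_Q$ be the probability that the hole is in $Q$. On the support of $\Phi$, the bond mean of $\sigma^3\sigma^3$ over $Q$ is below $-\delta$. The swap estimate compares it with the square of the mean of $\sigma^3$, which is nonnegative. The left side of (A1) is therefore at least $c\,\delta^2\pi_Q$.

Since $\delta^2\gg1/\ell$, Lemma 5 gives $\pi_Q\le C\delta^{-2}\ell^2\sum_{Q^+}d^2$. Summing over $Q$, the hole is outside $\Omega$ with probability at most $C\delta^{-2}\ell^2\langle K\rangle/t=o(1)$.

*Energy and shape.—* Interpolate $u(x/R)=R\|\Phi(x)\|$ linearly on the triangulated lattice. Then $\|u\|_2\to1$ and $\int_{\Omega^c}u^2\le\epsilon$, for some $\epsilon=\epsilon(R)\to0$. Furthermore,

$$
\frac{\langle K\rangle}{R^2}=\tau\int|\nabla u|^2+\tau R^2\sum_{\langle xx'\rangle}\beta_{xx'},\qquad
\beta_{xx'}=d_{xx'}^2-\big(\|\Phi(x)\|-\|\Phi(x')\|\big)^2\ge0 .\tag{B1}
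$$

Put $\tilde u=(u-\epsilon^{1/4})_+$ and $\Lambda=\{\tilde u>0\}$. Then $|\Lambda\setminus\Omega|\le\epsilon^{1/2}$. Because $|\Omega|$ is bounded, also $\|\tilde u\|_2\to1$ and $\|u-\tilde u\|_2\to0$.

We use the quantitative Faber–Krahn inequality [17]. For an open planar set $\Lambda$ of finite area, the first Dirichlet eigenvalue satisfies

$$
|\Lambda|\,\lambda_1(\Lambda)\ge\pi j_0^2+c\,\min_B\big(|\Lambda\triangle B|/|\Lambda|\big)^2,
$$

where $B$ runs over discs of the same area and $c>0$ is universal. It follows that

$$
\frac{\langle H\rangle}{R^2}\ge\frac{\pi^2(1-o(1))}{2(|\Omega|+o(1))}+\frac{|\Omega|}2-o(1)\ge\pi-o(1).\tag{B2}
$$

The errors are uniform, so this proves the lower bound on all $E_s$.

Now suppose $\Psi$ has energy at most $(\pi+o(1))R^2$. By (B2) and Markov's inequality, the components have energy $(\pi+o(1))R^2$, apart from a set of total weight $o(1)$ that carries energy $o(R^2)$. It suffices to treat an arbitrary sequence $\Phi$ of the former.

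Near equality in (B2) forces $|\Omega|\to\pi$. After a sublattice-preserving translation, it also forces $|\Lambda\triangle\mathbb D|\to0$ and $|\Omega\triangle\mathbb D|\to0$. The functions $\tilde u$ are bounded in $H^1$, hence in $L^4$, so their mass outside $\mathbb D$ tends to zero.

Any weak limit thus lies in $H^1_0(\mathbb D)$, has norm 1, and has Dirichlet integral at most $j_0^2$. It must equal $\phi$. Since no energy is left over,

$$
u\to\phi\ \text{ in }H^1,\qquad R^2\sum\beta_{xx'}\to0,\qquad\langle V\rangle/R^2\to\pi/2 .\tag{B3}
$$

The squares in $\Omega$ already account for this value of $\langle V\rangle$. The mean number of frustrated bonds outside $R\mathbb D$ is therefore $o(R^2)$. This proves (a).

*Alignment.—* On a disc of radius $\rho R$ with $\rho<1$, apply Lemma 5 to $\Xi(x)=\Phi(x)/\phi(x/R)$. For this vector,

$$
R^2d_{xx'}^2=\Big[\frac u\phi\Big(\frac xR\Big)-\frac u\phi\Big(\frac{x'}R\Big)\Big]^2+\frac{R^2\beta_{xx'}}{\phi(x/R)\,\phi(x'/R)} .
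$$

By (B3), the sum over the disc tends to zero. Letting $\rho\to1$ afterwards, we obtain

$$
\sum_x\mathbb E\,\|(1-U_{yy'})\Phi(x)\|^2\to0 .\tag{B4}
$$

Here $y'$ is uniform in $R\mathbb D$, and $y$ is either uniform or equal to $x+r$.

Let $\hat{\mathbf n}$ be the mean of $\boldsymbol\sigma_y$ over $R\mathbb D$. The identity $\boldsymbol\sigma_y\cdot\boldsymbol\sigma_{y'}=2U_{yy'}-1$ gives $(|\hat{\mathbf n}|^2-1)\Phi\to0$. By (B3), the mean fraction of frustrated interior bonds tends to $\frac12$. The swap estimate then gives $\langle(\hat n^3)^2\rangle\to0$.

*Values.—* Split an average into its parts inside and outside $R\mathbb D$.

For the inner part $a$, let $a(\hat{\mathbf n})$ be its value with $\mathbf n$ replaced by $\hat{\mathbf n}$. Expanding $\|(a-a(\hat{\mathbf n}))\Phi\|^2$ gives means of products of at most four spins. By (B4) and the swap estimate, this norm tends to zero.

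For the outer part, transverse averages annihilate $\Phi$ in the limit, by the first bound of Lemma 3. Averages of $\sigma^3$ do so as well, because the two spins on an unfrustrated bond cancel up to $O(1/R)$. Averages of $\sigma^3\sigma^3$ tend to $-\int_{\mathbb R^2\setminus\mathbb D}h$.

In an expectation value, the spins $\boldsymbol\sigma_{x+r}$ can also be replaced by $\hat{\mathbf n}$. This follows from (B4), since a swap changes any average by only $O(R^{-2})$.

All these operators are bounded and commute up to $O(R^{-2})$. After dividing the hole positions into small cells, a local polynomial may thus be replaced by its value with $\mathbf n=(\hat n^1,\hat n^2,0)$. A polynomial that is constant on the unit circle differs from that constant by a multiple of $(n^1)^2+(n^2)^2-1$, which annihilates $\Phi$ in the limit. Finally, the distribution of $x/R$ tends to $\phi^2$. This proves (b). ∎
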